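\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ap}{\mathbin{\#}}
\newcommand{\Ray}{\mathit{Ray}}
\newcommand{\EGp}{\ensuremath{\mathrm{EG}^{+}}}
\title{Euclid without Markov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beeson introduced an intuitionistic geometry EG and argued that it does not prove Markov's principle, yet suffices for Euclid's theorems and for geometric arithmetic. We give a short proof, with one necessary correction. Two constructions and a compactness argument show that non-degeneracy conditions may be checked by classical coordinate geometry. This replaces the development of the theory one proposition at a time.

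The correction concerns long segments. EG cannot prove that every segment is at most as long as some positive segment. As a result, Beeson's general transfer theorem is false as stated, and EG cannot multiply arbitrary points of a line. We prove both results for bounded figures in EG, and in full once the missing statement is added. The enlarged theory still does not prove Markov's principle, and it is the weakest extension of EG for which the transfer theorem holds.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1949 Brouwer declared elementary geometry contradictory \cite{brouwer}. He had assumed that two lines meet whenever they are neither parallel nor coincident, and had derived a principle he rejected. It is now called Markov's principle (MP). In terms of strict betweenness it reads
$$\neg\neg\,\B(a,b,c)\to\B(a,b,c).$$
Beeson's answer \cite{B18} is that the objection does not reach Euclid. He sets up a ``non-Markovian'' theory EG, and his main result makes three claims about it.

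\begin{enumerate}
\item[(1)] EG defines coordinates and the arithmetic of a Euclidean field.
\item[(2)] EG does not prove MP.
\item[(3)] A theorem of the form found in Euclid that is provable with MP is provable in EG, once ``unequal points'' and ``angle'' are given their positive meanings.
\end{enumerate}

Claims (1) and (3) need a correction. Call a segment \emph{bounded} if it is at most as long as some positive segment, and let \EGp\ be EG with the axiom that all segments are bounded. We prove all three claims in full for \EGp\ (Theorems~\ref{arith}, \ref{indep} and~\ref{main}). For EG itself we prove (2) in full, and (1) and (3) for bounded data. Without a restriction, (1) and (3) are false for EG, and any extension of EG satisfying (3) contains \EGp\ (Theorem~\ref{sharp}).

The proof rests on one observation, made precise in Theorem~\ref{transfer}:

\begin{quote}
\emph{If two points of a bounded figure are classically forced to be unequal, then their distance has an explicit lower bound, and \textup{EG} can construct a positive segment below that bound.}
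\end{quote}

The lower bound is a weak inequality, so it can be proved classically. The only special constructions needed are one application of Pasch's axiom and one of line-circle continuity. We need no intuitionistic theory of perpendiculars, exterior angles, crossbars or parallelograms, no tilings, and no cut elimination. No lemma of \cite{B18} is used. Our outside geometric input is the classical coordinatization of Tarski's geometry. As in \cite{B18}, applying (3) to the \emph{Elements} draws on their earlier treatment with MP.

Several ingredients are borrowed. Beeson developed constructive geometry with MP in \cite{B15,B16}. There he imported classical theorems by double negation and extracted constructions from proofs. The two-node non-Archimedean Kripke model is also his \cite{B16,B18}; we vary its domain and verify the axioms differently. Lemma~\ref{loj} is a form of the \L ojasiewicz inequality \cite[\S2.6]{BCR}, proved by the usual valuation argument. Placing a new root under a family of models is Smory\'nski's technique \cite{smorynski}. The closest analogue of Theorem~\ref{transfer} is algebraic: suitable theories of ordered rings prove the same Horn rules as the theory of real closed fields \cite{CLR,LM}. Constructive Euclidean geometries with other primitives appear in \cite{LV,KBC}.

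\section{The axioms of non-Markovian geometry}

\subsection{Positive segments and positive angles}

The logic is intuitionistic, with equality. The primitives are strict betweenness $\B$ and congruence $ab=cd$. Define
\begin{align*}
a\ap b &:= \exists e\,(\B(e,a,b)\lor\B(a,e,b)\lor\B(a,b,e)),\\
\T(a,b,c) &:= \neg(a\ne b\land b\ne c\land\neg\B(a,b,c)),\\
L(a,b,c) &:= \neg\neg(\T(a,b,c)\lor\T(b,c,a)\lor\T(c,a,b)),\\
\Ray(b,a,u) &:= \exists e\,(\B(e,b,a)\land\B(e,b,u)).
\end{align*}
When $a\ap b$, the points are \emph{distinct} and the segment $ab$ is \emph{positive}. We write $0<abc$ if one of the following holds.

\begin{itemize}
\item $abc$ is an \emph{apex angle}: there are $u,v$ with $\Ray(b,a,u)$, $\Ray(b,c,v)$, $bu=bv$ and $u\ap v$.
\item $abc$ is \emph{right}: $a,b,c$ are pairwise distinct, and some $d$ has $\B(a,b,d)$, $ab=bd$ and $ac=dc$.
\item $abc$ is congruent to an angle $a'b'c'$ for which $b'a'c'$ or $a'c'b'$ is right. Congruence means that there are $u,v,u',v'$ on the four sides with $bu=b'u'$, $bv=b'v'$ and $uv=u'v'$.
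\end{itemize}
Finally, $0<abc<\pi$ means that $0<abc$ and that $0<dbc$ for some $d$ with $\B(d,b,a)$.

\subsection{The list of axioms}

The universal axioms of EG are the stability of equality and congruence (that is, $\neg\neg A\to A$ for these relations), Tarski's three congruence axioms, the five-segment axiom for a positive base segment, and
\begin{gather*}
\neg\B(a,b,a),\qquad \B(a,b,c)\to\B(c,b,a),\\
\B(a,b,d)\land\B(b,c,d)\to\B(a,b,c)\quad\text{(inner transitivity)},\\
\B(a,b,d)\land\B(a,c,d)\land\neg\B(a,b,c)\land\neg\B(a,c,b)\to b=c\quad\text{(connectivity)}.
\end{gather*}
The existential axioms are these.

\begin{description}
\item[(Ext)] If $ab$ is congruent to a positive segment, there is $e$ with $\T(a,b,e)$ and $be=cd$. If $cd$ is also congruent to a positive segment, there is such an $e$ with $\B(a,b,e)$.
\item[(IP)] If $\B(a,p,c)$ and $\B(b,q,c)$, and $0<acb<\pi$ or $0<qpa<\pi$, there is $f$ with $\B(p,f,b)$ and $\B(a,f,q)$.
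\item[(OP)] If $\B(a,p,c)$ and $\B(b,c,q)$, and $0<baq<\pi$ or $0<abq<\pi$, there is $f$ with $\B(b,p,f)$ and $\B(a,f,q)$.
\item[(LC)] If $\B(u,a,v)$, $\B(u,c,v)$, $cu=cv=pq$ and $a\ap b$, there are $f,g$ collinear with $a,b$ such that $cf=cg=pq$ and $\B(f,a,g)$. The same holds with $\T$ for $\B$ throughout.
\item[(CC)] If $c\ap c'$, $ca=cb=pq$, $c'u=c'v=c'w=p'q'$, $\T(u,c',v)$, $\T(u,a,v)$ and $\T(c',w,b)$, there is $e$ with $ce=pq$ and $c'e=p'q'$.
\item[(E5)] If $\B(p,t,q)$, $\B(s,t,r)$, $pt=qt$, $st=rt$, $pr=qs$, $\B(q,a,r)$ and $0<pqs<\pi$, there is $e$ with $\B(p,a,e)$ and $\B(s,q,e)$.
\end{description}
We count each of (IP) and (OP) as two axioms, one for each alternative.

The lower dimension axiom $\Lambda$ concerns seven constants. It says that $\alpha\beta\gamma$ is equilateral, that $\alpha\beta,\alpha\gamma,\beta\gamma$ have midpoints $c_1,c_2,c_3$ strictly between their ends, and that $\B(\beta,c_4,c_2)$ and $\B(\gamma,c_4,c_1)$. We write $o$ for $c_1$. There is no upper dimension axiom.

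\medskip
\noindent\emph{Remark.} Our references are to the arXiv text of \cite{B18}. Some of its displayed formulas omit clauses that its prose supplies, such as the line $ab$ in (LC), and we have followed the prose. We have made $L$ symmetric. We have also added the angle hypothesis to (E5), which is otherwise false for $s=q$ and $r=p$. Our counterexample does not depend on this choice of repair (see \S\ref{models}).

\medskip
By (Ext), a segment congruent to a positive segment is positive. We use this without mention.

\subsection{What Markov's principle adds}

\begin{lemma}\label{mp}
\textup{EG+MP} proves $a\ne b\to a\ap b$ and $\neg L(a,b,c)\to 0<abc<\pi$.
\end{lemma}

\begin{proof}
Let $a\ne b$, and extend $\alpha o$ by $ab$ to $e$. Then $o\ne e$. Also $\alpha\ne o$, since inner transitivity turns $\B(o,o,\beta)$ into $\B(o,o,o)$. So $\T(\alpha,o,e)$ gives $\B(\alpha,o,e)$ by MP. Hence $o\ap e$, and $a\ap b$.

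Now let $\neg L(a,b,c)$, so that $a\ap b$ and $c\ap b$. Extend $ba$ by $bc$ to $u$, extend $bc$ by $ba$ to $v$, and extend $ub$ by itself to $d$. Then $bd=bu=bv$, because the five-segment axiom makes congruence additive \cite[Satz 2.11]{SST}. Inner transitivity gives $\B(d,b,a)$, so $\Ray(b,a,u)$ and $\Ray(b,d,d)$. Similarly $\Ray(b,c,v)$.

If $u=v$, connectivity contradicts $\neg L(a,b,c)$. If $d=v$, inner transitivity gives $\B(a,b,c)$, again a contradiction. So $u\ap v$ and $d\ap v$, and both $abc$ and $dbc$ are apex angles.
\end{proof}

Thus EG+MP proves the axioms with $\ne$ and $\neg L$ in their hypotheses. As in \cite{B18}, we identify it with \emph{constructive geometry}. It also proves that $\alpha,\beta,\gamma$ are not collinear, by inner transitivity and the uniqueness of extension \cite[Satz 2.12]{SST}.

We can therefore use the following classical facts. With classical logic these axioms give Tarski's dimension-free Euclidean geometry with circle continuity (\cite{B15}; for the parallel axiom see also \cite{BGNS}). In a model of that theory, any finitely many points lie in a subspace isomorphic to $K^n$, where $n\ge2$ and $K$ is a Euclidean field, that is, an ordered field whose positive elements are squares. Moreover, homogeneous polynomial inequalities between distances are first-order definable \cite[Part I, \S\S14--16]{SST}.

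We say that a statement holds \emph{classically} if it holds in all these spaces $K^n$. There, $a\ap b$ means $a\ne b$, and $0<abc<\pi$ means $\neg L(a,b,c)$.

\subsection{Figures and bounded segments}

\begin{definition}
A \emph{closed condition} is an equation or weak inequality, homogeneous and polynomial with integer coefficients, between distances $|ab|$. In EG it stands for the G\"odel--Gentzen translation of a formula defining it. A \emph{condition} is a closed condition or a formula $\B(a,b,c)$, $a\ap b$ or $0<abc<\pi$. A \emph{figure} is a finite conjunction of conditions.
\end{definition}

Equality, congruence, $\T$ and $L$ count as closed conditions, since they are stable and classically equivalent to such conditions. For example, $\T(a,b,c)$ says $|ab|+|bc|=|ac|$.

\begin{lemma}\label{dn}
Suppose some conditions and negated conditions classically imply a closed condition, or the negation of a condition. Then \textup{EG} proves this implication.
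\end{lemma}

\begin{proof}
By the facts just quoted, the implication follows from EG in classical logic. Apply the G\"odel--Gentzen translation. A formula $A$ without universal quantifiers translates to an equivalent of $\neg\neg A$. Each axiom is the universal closure of such a formula, so it implies its translation. Each hypothesis also implies its translation, and the conclusion is equivalent to its own.
\end{proof}

Every computation of distances below is an application of this lemma. Together with Lemma~\ref{mp}, it also shows that EG+MP proves $a\ap b\leftrightarrow a\ne b$ and $0<abc<\pi\leftrightarrow\neg L(a,b,c)$. So all conditions are stable in EG+MP.

\begin{definition}
The segment $ab$ is \emph{bounded} if $\exists u,v\,(u\ap v\land|ab|\le|uv|)$. The theory \EGp\ is EG with the axiom that every segment is bounded.
\end{definition}

\section{Development of the theory}

\subsection{Lengths}

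In this subsection and the next two we work in EG. A \emph{length} is the distance between two points already obtained. It is \emph{positive} if those points are distinct, which says more than that it is nonzero.

If $a\ap b$, we can \emph{lay off} any length $x$ on the ray $ab$: extend $ba$ by itself to $d$, then extend $da$ by $x$. Extending $ba$ by $x$ lays it off on the opposite ray.

Take the perpendicular lines $o\beta$ and $o\gamma$ as axes, with $|o\beta|=1$. The segments $o\beta$ and $o\gamma$ are positive by $\Lambda$. So the points $(\pm x,0)$ and $(0,\pm x)$ exist for every length $x$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $\B(a,b,c)$ is equivalent to $\T(a,b,c)\land a\ap b\land b\ap c$.
\item[(ii)] If $x,y$ are lengths, so are $x+y$ and $|x-y|$, and so is $\sqrt{x^2-y^2}$ when $y\le x$. A sum of positive lengths is positive.
\item[(iii)] Let $a\ap b$ and $c\ap b$. Lay off one positive length on the rays $ba$, $bc$ and the ray opposite to $ba$, obtaining $u,v,d$. If $u\ap v$ and $d\ap v$, then $0<abc<\pi$.
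\end{enumerate}
\end{lemma}

\begin{proof}
(i) One direction is immediate. For the other, (Ext) gives $e$ with $\B(a,b,e)$ and $be=bc$. Then $e=c$ by Lemma~\ref{dn}.

(ii) The distances from $(x,0)$ to $(-y,0)$ and to $(y,0)$ are $x+y$ and $|x-y|$. If $x$ and $y$ are positive, then $o$ is strictly between $(x,0)$ and $(-y,0)$, so $x+y$ is positive. For the square root, apply the non-strict (LC) to the line $o\beta$ and the circle with center $(0,y)$ and diameter from $(0,y+x)$ to $(0,-(x-y))$. The resulting points are at distance $\sqrt{x^2-y^2}$ from $o$.

(iii) The points $u,v,d$ witness that $abc$ and $dbc$ are apex angles.
\end{proof}

In particular, a sum of bounded lengths is bounded.

\subsection{There are enough short positive segments}

\begin{lemma}\label{short}
If $y,z,w$ are positive lengths, there is a positive length at most $yz/w$.
\end{lemma}

\begin{proof}
Put $c=\beta$. On the ray $c\alpha$ lay off $p$ and $a$ at distances $2w$ and $2w+y$. On the ray $c\gamma$ lay off $q$ and $b$ at distances $z$ and $2w+2z$. Then $\B(a,p,c)$ and $\B(b,q,c)$ by Lemma~\ref{basic}(i).

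The angle $acb$ is $60^\circ$. Apply Lemma~\ref{basic}(iii) with the positive length $|\beta c_4|=2/\sqrt3$. The two chords have lengths $|\beta c_4|$ and $|\beta\gamma|$, both positive. Hence $0<acb<\pi$.

Now (IP) gives $f$ with $\B(p,f,b)$ and $\B(a,f,q)$, so $pf$ is positive. By Menelaus's theorem and the inequality $|fb|\le|pc|+|cb|=4w+2z$,
$$|pf|=|fb|\cdot\frac{|pa|}{|ac|}\cdot\frac{|cq|}{|qb|}\le(4w+2z)\cdot\frac{y}{2w}\cdot\frac{z}{2w+z}=\frac{yz}{w}.\qedhere$$
\end{proof}

Taking $w=y+z$, we see that any two positive lengths have a positive lower bound.

\subsection{Between two positive lengths}

\begin{lemma}\label{between}
If $y\le x\le z$ and $y,z$ are positive, then $x$ is positive.
\end{lemma}

\begin{proof}
We exhibit $x$ as a chord through a point strictly inside a circle. By Lemma~\ref{short}, choose a positive $\epsilon\le y^2/(12z)$, and put $r=z+\epsilon$. Since $\epsilon\le z$,
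$$4r^2-4z^2=4\epsilon(2z+\epsilon)\le y^2\le x^2.$$
So Lemma~\ref{basic}(ii) provides first the length $h=\sqrt{4r^2-x^2}$, which is at most $2z$, and then $t=\sqrt{4z^2-h^2}$.

Put $a=(t,0)$, $b=(t+z,0)$ and $k=(0,h)$. Then $|ab|=z$ and $|ak|=2z$, so $a\ap b$ and $a\ap k$. On the ray $ak$ lay off $c$ and $v$ at distances $z$ and $z+r$. On the opposite ray lay off $u$ at distance $\epsilon$. Then $|cu|=|cv|=r$, and Lemma~\ref{basic}(i) gives $\B(u,a,v)$ and $\B(u,c,v)$.

The strict (LC) now gives $f,g$ on the horizontal axis, at distance $r$ from $c$, with $\B(f,a,g)$. So $fg$ is positive. The center $c$ is the midpoint of $ak$ and has height $h/2$. Therefore $|fg|=2\sqrt{r^2-h^2/4}=x$.
\end{proof}

\subsection{A lower bound from classical geometry}

Call a figure \emph{plain} if it consists of closed conditions and conditions $p\ap q$. The segments in conditions of the second kind are \emph{declared}. The declared segments, and those whose lengths occur in the closed conditions, are \emph{named}.

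Any figure can be \emph{unfolded} into a finite disjunction of existentially quantified plain figures. To do this, replace each angle condition by its definition and each $\B$ by Lemma~\ref{basic}(i), leaving $\ap$ intact. Inspection of the definitions shows that the ends of each segment named in this process are joined by a chain of declared segments.

The next two lemmas are ordinary classical mathematics. In both, $\Delta$ is a plain figure that classically implies $a\ne b$, and we count $ab$ as named.

\begin{lemma}\label{unit}
Let $O$ be a convex subring of a Euclidean field $F$, with $1\in O$. Suppose $\Delta$ holds of some points of $F^n$, all named distances lie in $O$, and all declared distances are units of $O$. Then $|ab|$ is a unit of $O$.
\end{lemma}

\begin{proof}
Consider the graph of named segments. Translate each connected component so that it contains the origin. No named distance changes, and all coordinates now lie in $O$.

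The ring $O$ is a valuation ring whose residue field $\kappa$ is Euclidean. The residue map preserves sums, products and weak inequalities, so it takes distances to distances. Hence the reduced points satisfy $\Delta$ in $\kappa^n$. The reductions of $a$ and $b$ are therefore unequal, which says that $|ab|$ is a unit.
\end{proof}

\begin{lemma}\label{loj}
There is an integer $N\ge1$ for which the following holds classically. If $\Delta$ holds, $0<2s\le S$, all named distances are at most $S$, and all declared distances are at least $s$, then $|ab|\ge S\,(s/S)^N$.
\end{lemma}

\begin{proof}
By scaling we may take $S=1$. We may also fix the dimension $n$ to be the number of points. Suppose no $N$ works. By compactness, there is a single configuration, over some Euclidean field, that satisfies the hypotheses and has $|ab|<s^N$ for every $N$. Let
$$O=\{t: |t|\le s^{-N}\text{ for some }N\}.$$
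This is a convex subring, since $s\le1/2$. It contains the named distances. The declared distances are units of $O$, but $|ab|$ is not. This contradicts Lemma~\ref{unit}.
\end{proof}

\subsection{Non-degeneracy can be checked classically}

\begin{theorem}\label{transfer}
Suppose a figure $\Delta$ classically implies a condition $\theta$. Then \textup{EG} proves $\Delta\to\theta$ under the assumption that all segments joining the points of $\Delta$ and $\theta$ are bounded.
\end{theorem}

\begin{proof}
If $\theta$ is closed, this is Lemma~\ref{dn}.

Let $\theta$ be $a\ap b$. By unfolding and treating each disjunct separately, we may assume that $\Delta$ is plain and that $ab$ and all named segments are bounded. Take $N$ from Lemma~\ref{loj}, and argue in EG.

Adding up bounds gives a positive $S\ge2$ that is at least every named distance. Lemma~\ref{short} gives a positive $s\le1$ that is at most every declared distance. Starting from $s_1=s$, it also gives positive lengths $s_2,\dots,s_N$ with $s_{j+1}\le s_j\,s/S$. By Lemmas~\ref{loj} and~\ref{dn},
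$$s_N\le|ab|\le S.$$
Hence $a\ap b$ by Lemma~\ref{between}.

The case $\B(a,b,c)$ now follows from Lemma~\ref{basic}(i).

Finally let $\theta$ be $0<abc<\pi$. We already have $a\ap b$ and $c\ap b$. Lay off $|ab|$ to obtain the points $u,v,d$ of Lemma~\ref{basic}(iii), and add the conditions describing them to $\Delta$. All segments are still bounded, and classically $u\ne v$ and $d\ne v$. So $u\ap v$ and $d\ap v$, and Lemma~\ref{basic}(iii) applies.
\end{proof}

\section{Arithmetic and coordinates}

A \emph{number} is a point $x$ of the horizontal axis with $ox$ bounded. In \EGp\ every point of the axis is a number. The relations $z=x+y$ and $z=xy$ are given by closed conditions. Put $P(x):=\B(\alpha,o,x)$, which says that $x\ge0$ and $ox$ is positive.

\begin{theorem}\label{arith}
\textup{EG} proves that the numbers satisfy the field axioms of \cite{B18}:
\begin{itemize}
\item they form a commutative ring with stable equality and $0\ne1$;
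\item $P$ is closed under sums and products, and each $x$ with $P(x)$ has an inverse satisfying $P$;
\item $P(x)$ and $P(-x)$ do not both hold, and if neither holds then $x=0$;
\item if $\neg P(-x)$, then $x$ has a square root.
\end{itemize}
It also proves that coordinates give a bijection between pairs of numbers and the points $p$ of the plane $\alpha\beta\gamma$ with $op$ bounded.
\end{theorem}

\begin{proof}
By Lemma~\ref{dn}, we need only show that the required points exist and have the required positivity.

\emph{Sums and differences.} If $y,w$ are bounded lengths, then $y-w$ is a number: extend the unit segment from $(y+1,0)$ to $(y,0)$ by $w$. Conversely, every number $x$ is a difference $(x+w)-w$ of positive lengths. Indeed, take $w=|ox|+1$, observe that $x+w$ is the distance from $(-w,0)$ to $x$, and apply Lemma~\ref{between}. So the numbers are closed under addition and subtraction, and it suffices to multiply positive lengths.

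\emph{Points in the first quadrant.} Let $z,w$ be positive lengths, and put $s=(2z,0)$ and $r=(0,2w)$. Then $s\ap r$ by Theorem~\ref{transfer}. On the ray $sr$ lay off the distance from $(z,0)$ to $(0,w)$. This produces the point $t=(z,w)$.

\emph{Products and inverses.} Let $x,y,z$ be positive lengths, and carry out the last construction with $w=x+y$. Put $q=o$ and $a=(0,2x)$. Extend $qt$, which is positive by Theorem~\ref{transfer}, by itself to $p$. The hypotheses of (E5) hold classically, so they hold by Theorem~\ref{transfer}. The resulting point $e$ has $|qe|=2zx/y$, and $qe$ is positive because $\B(s,q,e)$. Replacing $y$ by $2y$, we find that $zx/y$ is a positive length. This gives products and inverses.

\emph{Square roots.} If $\neg P(-x)$, then $x\ge0$, so $y=x/4$ is a length. Then $\sqrt x=\sqrt{(y+1)^2-|y-1|^2}$ is a length by Lemma~\ref{basic}(ii).

\emph{Coordinates.} The first coordinate of $p$ is the number $(|p\alpha|^2-|p\beta|^2)/4$. The second is obtained in the same way from $(0,\mp1)$. Conversely, given numbers $x,y$, take a positive $w\ge|x|+|y|+1$. The points $(2w-x,2w-y)$ and $(w,w)$ exist, since their coordinates are positive by Lemma~\ref{between}. They are distinct by Theorem~\ref{transfer}. Extending the segment from the first to the second by itself gives $(x,y)$.
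\end{proof}

\section{Metatheorems about EG}

\subsection{Two Kripke models}\label{models}

\begin{theorem}\label{indep}
Neither \textup{EG} nor \EGp\ proves \textup{MP}.
\end{theorem}

\begin{proof}
Let $F$ be a Euclidean field with an infinite element $\omega>0$, and let $O$ be its ring of finite elements. Call the units of $O$ \emph{appreciable}. For $I=O$ or $I=\omega O$, define a Kripke model $M_I$ with two nodes.

The top node is the classical plane $F^2$. The root has domain $I\times I$, with equality and congruence as at the top. It forces $\B(a,b,c)$ when this holds at the top and both $|ab|$ and $|bc|$ are appreciable. Thus it forces $a\ap b$ exactly when $|ab|$ is appreciable. It forces a closed condition, or a negation, exactly when that holds at the top.

Only the root needs checking. For $\Lambda$, choose a triangle with side $2$ near the origin. Symmetry and inner transitivity are clear. The other universal axioms have conclusions that are decided at the top.

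Suppose the root forces the hypothesis of an existential axiom, and take witnesses in $F^2$. They lie in $I\times I$:
\begin{itemize}
\item for (Ext), (LC) and (CC), their distance from a given point lies in $I$;
\item for (IP) and (OP), the witness lies between two given points;
\item for (E5), it is $e=q+\lambda(q-s)$, where $\lambda=|qa|/|ar|$ is appreciable.
\end{itemize}

It remains to see that the segments in conclusions of the form $\B$ are appreciable. For (Ext) this is given. For (IP), (OP), (E5) and the strict (LC), take a disjunct of the unfolded hypothesis that the root forces, and add the conclusion with $\T$ in place of $\B$. This plain figure classically implies the strict conclusion. In the first three cases the witness is the only common point of two lines, and in the last a point strictly inside a circle is not on it. All named distances are finite and all declared ones are appreciable. So Lemma~\ref{unit} gives what we need.

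Hence $M_I$ is a model of EG. The model $M_O$ satisfies \EGp, since $|ab|+1$ is appreciable for all $a,b$ at its root. For the points $(0,0)$, $(1/\omega,0)$ and $(1,0)$, that root forces $\neg\neg\B$ but not $\B$.
\end{proof}

\noindent\emph{Remarks.} (1) By Theorem~\ref{arith}, the numbers of $M_O$ show that the field axioms do not imply $\neg\neg P(x)\to P(x)$. Brouwer's intersection theorem also fails in $M_O$, because the line through $(0,1)$ and $(1,1-1/\omega)$ meets the axis only at $(\omega,0)$.

(2) In (E5) we have $|qe|=\lambda|sq|$ and $|ae|=\lambda|pa|$. So both models satisfy (E5) even if its angle hypothesis is weakened to $s\ap q\land p\ap a$. This is the weakest possible repair, since it follows from the conclusion.

\subsection{Euclid's theorems survive without Markov's principle}

A formula \emph{of Euclidean form} in \cite{B18} passes from atomic hypotheses about given points to the existence of points in atomic relations. It may use predicates for ``unequal'' and ``angle''. Its ordinary interpretation reads these as $\ne$ and $\neg L$, and its non-Markovian interpretation reads them as $\ap$ and $0<abc<\pi$. We have seen that the two are equivalent in EG+MP. Claim (3) for \EGp\ is therefore contained in part (i) of the next theorem.

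\begin{theorem}\label{main}
Let $H(\bar x)$ and $G(\bar x,\bar y)$ be figures, and suppose \textup{EG+MP} proves
$$\varphi:\quad H(\bar x)\to\exists\bar y\,G(\bar x,\bar y).$$
\begin{enumerate}
\item[(i)] \EGp\ proves $\varphi$.
\item[(ii)] If $\varphi$ does not mention the constants, \textup{EG} proves $\varphi$ under the assumption that $x_1\ap x_2$ and all segments $x_ix_j$ are bounded.
\end{enumerate}
In particular, \textup{EG} proves such a $\varphi$ outright if $H$ connects the given points, at least two in number, by positive segments.
\end{theorem}

\begin{proof}
Treat $\bar x$ as new constants, and assume $H(\bar x)$ together with the assumptions of (i) or (ii).

First we obtain seven points $\bar z$ satisfying $\Lambda$, such that all segments joining points of $\bar x,\bar z$ are bounded. In case (i), take the constants of $\Lambda$. In case (ii), double $x_1x_2$ and erect an equilateral triangle on the result by (CC). The auxiliary points for (CC) come from extending this base by itself in both directions. Lay off $|x_1x_2|$ to get the midpoints of the other two sides, and intersect two medians by (IP). Theorem~\ref{transfer} supplies the hypothesis of each step, and finally $\Lambda(\bar z)$.

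Next we perform every available construction. Whenever the hypothesis of an existential axiom is provable for points named so far, introduce new constants for its witnesses and assume its conclusion. Repeat this countably often. Let $\Gamma$ be the resulting theory, and let $D$ consist of $\bar x$, $\bar z$ and the new constants. Let $\Sigma$ consist of $H(\bar x)$, $\Lambda(\bar z)$ and the assumed conclusions. By $\exists$-elimination, it suffices to show that $\Gamma$ proves $G(\bar x,\bar d)$ for some $\bar d$ in $D$.

Each witness is joined to an earlier point by a segment that is positive or congruent to an earlier segment. So $\Gamma$ proves that all segments joining points of $D$ are bounded. Call a countable classical model of EG and $\Sigma$ a \emph{leaf} if it interprets the constants of $\Lambda$ as $\bar z$. Compactness and Theorem~\ref{transfer} give:

\begin{quote}
$(*)$ A condition on points of $D$ that holds in every leaf is provable in $\Gamma$.
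\end{quote}

If there is no leaf, $(*)$ finishes the proof. Otherwise form a Kripke model by putting a root with domain $D$ below the leaves, taking one leaf of each isomorphism type. Let the root force an atomic formula, equality included, exactly when it holds in every leaf.

The root forces $\neg\neg A$ exactly when $A$ holds in every leaf. It therefore forces MP and the stability axioms. It also forces $\Lambda$ and the other universal axioms, whose conclusions are built from atomic or negated formulas by conjunction.

Suppose the root forces the hypothesis of an existential axiom. That hypothesis is a figure true in every leaf, so it is provable by $(*)$. Witnesses were therefore put into $D$. The conclusion about them holds in every leaf, so the root forces it.

We thus have a model of EG+MP, and hence of $\varphi$. The figure $H(\bar x)$ is stable in EG+MP and holds in every leaf, so the root forces it. The root then forces $G(\bar x,\bar d)$ for some $\bar d$ in $D$. This figure holds in every leaf, so $\Gamma$ proves it by $(*)$.
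\end{proof}

\noindent\emph{Remarks.} (1) Euclid's early books are treated with MP in \cite{B15,B16}. Part (i) removes MP from every proposition of Euclidean form proved there. Part (ii) does so in EG itself for connected figures, such as a triangle or two lines with a transversal. A detached segment or triangle that enters only through its side lengths, as in I.3 or I.24, can first be replaced by a congruent copy attached to the main figure, using (Ext) and (CC).

(2) All our proofs remain valid if the upper dimension axiom for the plane is added to every theory. One simply takes $n=2$ throughout.

\subsection{Boundedness cannot be omitted}

Consider the assertion that a leg of an isosceles triangle with positive base can be extended:
$$\psi:\quad a\ap b\land ac=bc\to\exists e\,\B(a,c,e).$$
This is the non-Markovian interpretation of a formula of Euclidean form.

\begin{theorem}\label{sharp}
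\textup{EG+MP} proves $\psi$, but \textup{EG} does not. Over \textup{EG}, $\psi$ is equivalent to the axiom that all segments are bounded. Moreover, no formula that classically defines multiplication on the axis is provably total in \textup{EG}.
\end{theorem}

\begin{proof}
The hypothesis of $\psi$ classically implies $a\ne c$. So $a\ap c$ follows in EG+MP by Lemmas~\ref{dn} and~\ref{mp}, and in \EGp\ by Theorem~\ref{transfer}. In either theory, (Ext) then gives $\psi$.

Conversely, assume $\psi$ and let $x$ be any length. The point $c=(0,x)$ is equidistant from $\alpha$ and $\beta$, so $\alpha c$ is positive. Since $x\le|\alpha c|$, the length $x$ is bounded.

In $M_{\omega O}$, the root contains $a=(-1,0)$, $b=(1,0)$ and $c=(0,\omega)$. It forces the hypothesis of $\psi$. It does not force the conclusion, because $|ac|$ is infinite.

The same root contains $(\omega,0)$ but not $(\omega^2,0)$. If multiplication were provably total, the root would contain a point that the top node regards as the square of $(\omega,0)$. This is impossible.
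\end{proof}

The cut-elimination argument for (3) in \cite{B18} turns a derivation of $\neg\neg A$, with $A$ atomic, into a derivation of $A$. That step is not justified when the axioms have negations in their hypotheses, as stability and connectivity do. Theorem~\ref{sharp} shows that the gap cannot be filled within EG.

\section{Conclusions}

Beeson's answer to Brouwer stands. The theory \EGp\ does not prove Markov's principle, defines coordinates and arithmetic, and proves every theorem of Euclidean form that can be proved with Markov's principle. It is the least extension of EG with the last property.

The reason is quantitative. Double negation already supplies every weak inequality of classical geometry, and each classical non-degeneracy statement follows from a weak inequality with an explicit lower bound. It only remains to know that this bound is positive, and that a length between two positive lengths is positive. Pasch's axiom gives the first fact, and line-circle continuity gives the second.

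\end{document}
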